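\documentclass[a4paper,oneside]{article}
\usepackage{amsmath,amssymb,slashed}
\title{Monoenergetic positron lines and the total cross section of the resonant Breit-Wheeler process in a strong electromagnetic wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Resonant pair production by two gamma quanta in a circularly polarized wave is studied for arbitrary energies, angles and wave intensity, to leading order in the radiative width. A necessary and sufficient condition for resonance is found. It restricts the angle between the quanta and excludes the peaks tabulated earlier for an X-ray wave. The total resonant cross section is reduced to one integral, which includes the spin coherence, the helicity-dependent widths and the level splitting of the intermediate particle. For parallel quanta the spectrum consists of lines whose energies depend on neither the intensity nor the frequency of the wave. Some of these lines lie above the energies of both quanta, where the first-order process produces no positrons.
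\end{abstract}

\section{Introduction}

The Breit-Wheeler process (BWP) converts two gamma quanta into an electron-positron pair \cite{BW}. In an external wave \cite{Ritus,Rev} its intermediate fermion can reach the mass shell, which gives an Oleinik resonance \cite{Oleinik}. In Channel A the quantum $k_2$ absorbs $r$ photons of the wave and creates a pair. The electron then absorbs the quantum $k_1$ and emits $r'$ photons into the wave. Channel B has the electron and positron interchanged, and Channels A$'$ and B$'$ have $k_1\leftrightarrow k_2$.

Hartin \cite{Hartin} integrated over these resonances numerically. Roshchupkin, Serov and Dubov \cite{TMF,RSD1,RSD2} studied them analytically for ultrarelativistic particles in a narrow cone. Let $k$ and $\omega$ be the 4-momentum and frequency of a wave photon, $\eta=eF/m\omega$ the intensity parameter, and $m_*=m\sqrt{1+\eta^2}$ the effective mass. We use the invariants
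\begin{equation}\label{inv}
a_j=\frac{2(kk_j)}{m_*^2}\quad(j=1,2),\qquad \delta^2=\frac{2(k_1k_2)}{m_*^2},\qquad \mu=\frac{m}{m_*},\qquad \nu=\eta\mu ,
\end{equation}
so that $\mu^2+\nu^2=1$. If both quanta travel at an angle $\theta$ to the wave, then
\begin{equation}
a_j=\frac{\omega_j}{\omega_C},\qquad \omega_C=\frac{\omega_{BW}}4=\frac{m_*^2}{4\omega\sin^2(\theta/2)} .
\end{equation}
In the notation of \cite{RSD2}, $a_1=\varepsilon_{1C}$, $a_2=4\varepsilon_{2BW}$ and $\delta^2=\delta^2_{\eta i}$.

The article \cite{RSD2} considered $a_2\gg1$, where the positron of Channel A takes almost all the energy $\omega_2$. It gave the differential cross section at the top of the Breit-Wigner profile, with values of $10^2$ to $10^6\,r_e^2$ for $r=r'=1$ and $\delta^2=10^{-2}$. That treatment does not determine the values of $\delta$ at which the top can be reached. It multiplies spin-averaged probabilities, and it evaluates the width at the energy of the first quantum rather than that of the intermediate particle. A recent integrated treatment of the resonant trident process also omits the polarization correlation of the vertices \cite{Shakhov}.

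The separate steps of the process are known. Polarization effects at one vertex were described in \cite{IKS}, absorption of a quantum in \cite{IKM}, and the mass operator in \cite{BKMS}. Dinu and Torgrimsson \cite{DT,T} showed how to join first-order processes through spin matrices, including spin rotation by the loop, and we use this idea. The cascade character of the resonant BWP was pointed out in \cite{He}. Trident resonances were parametrized by an angle in \cite{KK}.

In this article we find the exact resonance region of the BWP and integrate over it with the full spin structure. We then show that the process yields monoenergetic positrons, including positrons with $E_+>\omega_2$. To our knowledge these results are new.

As in \cite{RSD2}, the wave is monochromatic, the external particles are treated as stable, and the pole is regularized by the Breit-Wigner procedure. We keep the leading term in the width $\Gamma$, which is proportional to $1/\Gamma$. The wave must therefore be longer than the lifetime of the intermediate particle. The general formulas involve no expansion in angles, energies or $\eta$. We set $c=\hbar=1$, $e^2=4\pi\alpha$ and $r_e=\alpha/m$.

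\section{Resonant energies of the positron (electron)}

It is sufficient to treat Channel A. Charge conjugation only shifts the wave by half a period, so Channel B has the same kinematics and cross section with $e^+\leftrightarrow e^-$. The primed channels follow from $a_1\leftrightarrow a_2$. The quasimomenta satisfy
\begin{equation}\label{cons}
\tilde q=k_2+rk-\tilde p_+=\tilde p_--k_1+r'k,\qquad \tilde q^2=\tilde p_\pm^2=m_*^2 .
\end{equation}
We put $N=r-r'$.

Let $e_1,e_2$ be the polarization vectors of the wave. Let $\bar k$ be the null vector orthogonal to them with $2(k\bar k)=m_*^2$. Any 4-vector can be written as
\begin{equation}\label{lf}
p=\kappa k+z\bar k+m_*(p_1e_1+p_2e_2),\qquad p^2=m_*^2(\kappa z-\mathbf p^2),\qquad z=\frac{2(kp)}{m_*^2}.
\end{equation}
Define $\mathbf w=\mathbf p/z$ and $t=1/z$. From now on $z,\mathbf w,t$ without an index refer to the intermediate electron, and $\mathbf w_j$ refers to the quantum $k_j$. The final particles have
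\begin{equation}
z_1\equiv z_-=z+a_1,\qquad z_2\equiv z_+=a_2-z .
\end{equation}
For ultrarelativistic particles in a narrow cone, $E_\pm\approx\omega_Cz_\pm$. From (\ref{lf}),
\begin{equation}\label{dot}
2(\tilde qk_j)=m_*^2a_jz\left(|\mathbf w-\mathbf w_j|^2+t^2\right),\qquad \delta^2=a_1a_2|\mathbf w_1-\mathbf w_2|^2 .
\end{equation}
Substituting in (\ref{cons}), we obtain
\begin{equation}\label{Q}
\tilde p_-^2-m_*^2=m_*^2a_1z\,Q_1,\qquad \tilde p_+^2-m_*^2=-m_*^2a_2z\,Q_2,
\end{equation}
where
\begin{align}
Q_1&=|\mathbf w-\mathbf w_1|^2+(t-r'/2)^2-R_1^2,& R_1^2&=r'^2/4+r'/a_1,\\
Q_2&=|\mathbf w-\mathbf w_2|^2+(t-r/2)^2-R_2^2,& R_2^2&=r^2/4-r/a_2 .
\end{align}
In terms of $\mathbf b_j=z(\mathbf w-\mathbf w_j)$, the conditions $Q_1=Q_2=0$ read
\begin{equation}\label{b}
1+b_1^2=\frac{r'zz_1}{a_1},\qquad 1+b_2^2=\frac{rzz_2}{a_2}.
\end{equation}
Positive $z$ and $z_2$ thus require $r,r'\ge1$. Conversely, for $r\ge1$ every point with $Q_2=0$ has $0<z<a_2$.

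The resonant states are therefore exactly the common points of two spheres in the space $(\mathbf w,t)$. The distance $d$ between their centers is given by
\begin{equation}\label{L}
d^2=\frac{\delta^2}{a_1a_2}+\frac{N^2}4=\frac{L}{4a_1a_2},\qquad L=4\delta^2+N^2a_1a_2 .
\end{equation}
The spheres meet when $|R_1-R_2|\le d\le R_1+R_2$. Hence the resonance $(r,r')$ exists if and only if $ra_2\ge4$ and
\begin{equation}\label{window}
\delta_-^2\le\delta^2\le\delta_+^2,\qquad
\delta_\pm^2=r'a_2-ra_1+\frac{rr'a_1a_2}{2}\left[1\pm\sqrt{\Big(1+\frac4{r'a_1}\Big)\Big(1-\frac4{ra_2}\Big)}\right].
\end{equation}

The intersection is a circle. Its plane lies at the signed distance $\ell=(d^2+R_2^2-R_1^2)/2d$ from the center of the second sphere, and its radius is $\sqrt{R_2^2-\ell^2}$. Let $\chi$ be the angle along the circle. Projection on the $t$ axis gives
\begin{equation}\label{circle}
t=t_0+t_1\cos\chi,\qquad t_0=\frac{(r+r')\delta^2+N(ra_1+r'a_2)}{L},\qquad
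t_1=\frac{2\delta}{L}\sqrt{\frac{(\delta_+^2-\delta^2)(\delta^2-\delta_-^2)}{a_1a_2}} .
\end{equation}
This determines the complete range of the resonant energies. The angle $\phi$ between $\mathbf b_1$ and $\mathbf b_2$ follows from (\ref{dot}):
\begin{equation}\label{phi}
2b_1b_2\cos\phi=b_1^2+b_2^2-\frac{z^2\delta^2}{a_1a_2}.
\end{equation}

Let us apply these conditions to Tables 1--3 of \cite{RSD2}. They have $\delta^2=10^{-2}$, $a_1<0.39$ and $r,r'\in\{1,2\}$.
\begin{itemize}
\item For $N\le0$, the pair threshold $(k_1+k_2+Nk)^2\ge4m_*^2$ already requires $\delta^2\ge4$.
\item For $(r,r')=(2,1)$ we have $R_2<1<R_1$ and $a_2\ge2$. Consequently
\[
\delta_-^2>a_1a_2\left[(R_1-1)^2-\tfrac14\right]=a_2\left[1+a_1-\sqrt{a_1^2+4a_1}\right]>0.16 ,
\]
since the last bracket decreases with $a_1$ and exceeds $0.08$ at $a_1=0.39$.
\end{itemize}
Thus none of the 36 tabulated peaks can be reached at the stated angle.

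Other resonances do occur at small angles, and they are very narrow. For parallel quanta $\delta=0$, so $t_1=0$ and $\mathbf b_1=\mathbf b_2\equiv\mathbf b$. Equations (\ref{b}) then require $r>r'$ and give
\begin{equation}\label{line}
z=\frac{Na_1a_2}{ra_1+r'a_2},\qquad 1+b^2=\frac{rr'Na_1a_2(a_1+a_2)}{(ra_1+r'a_2)^2}.
\end{equation}
A line exists exactly when the last expression is at least unity. Since $a_1/a_2=\omega_1/\omega_2$, the positron energies in Channels A and B$'$ are
\begin{equation}\label{E}
E_+^{A}=\frac{r'\omega_2(\omega_1+\omega_2)}{r\omega_1+r'\omega_2},\qquad
E_+^{B'}=\frac{r\omega_2(\omega_1+\omega_2)}{r\omega_2+r'\omega_1}.
\end{equation}
These formulas are exact for the quantity $\omega_2(kp_+)/(kk_2)$. In a head-on collision with the wave, this quantity differs from the quasienergy by only $\omega(1+b^2)/z_+$.

The frequency and intensity of the wave have cancelled in (\ref{E}). They fix only the opening angle $m_*b/E_+$ of the positron cone and decide which lines are open. Table~\ref{tab} lists the lowest lines. For small $\delta$, equation (\ref{circle}) spreads a line over an interval of length
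\begin{equation}\label{spread}
\Delta E_+\approx2z^2t_1\omega_C\approx\frac{4zb\,\delta}{N\sqrt{a_1a_2}}\,\omega_C .
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Channel A} & \multicolumn{2}{c|}{Channel B$'$}\\ \hline
$(r,r')$ & $(E_+-\omega_2)/\omega_1$ & minimum $a_1$ & $(E_+-\omega_2)/\omega_1$ & minimum $a_1$\\ \hline
general & $-N/r'$ & $r'/(rN)$ & $N/r$ & $r/(r'N)$\\ \hline
(2,1) & $-1$ & 1/2 & 1/2 & 2\\ \hline
(3,1) & $-2$ & 1/6 & 2/3 & 3/2\\ \hline
(3,2) & $-1/2$ & 2/3 & 1/3 & 3/2\\ \hline
(4,1) & $-3$ & 1/12 & 3/4 & 4/3\\ \hline
\end{tabular}
\caption{Positron lines and their thresholds for parallel quanta with $\omega_2\gg\omega_1$.}
\label{tab}
\end{table}

The two families of lines differ in how they can be observed. In Channel A the positron comes directly from the first-order process, and the line appears among the pairs of total energy $\omega_1+\omega_2$. In Channel B$'$ the positron absorbs the harder quantum, so that $E_+>\omega_2>\omega_1$. Conservation of $z$ forbids such positrons in any process initiated by one quantum.

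\section{Vertex functions and the width of the resonance}

We use two-component light-front spinors \cite{BKS}. Orient the transverse axes so that the kinetic transverse momentum of the electron is $m_*(\mathbf p+\nu\mathbf n)$, with $\mathbf n=(\cos\varphi,\sin\varphi)$ and $\varphi=(kx)$. Write $\hat V=\boldsymbol\sigma\cdot\mathbf V$, and choose
\[
\slashed k=m_*\begin{pmatrix}0&0\\ \sigma_3&0\end{pmatrix},\qquad
\slashed{\bar k}=m_*\begin{pmatrix}0&\sigma_3\\0&0\end{pmatrix},\qquad
\slashed e_j=-\begin{pmatrix}\sigma_3\sigma_j&0\\0&\sigma_3\sigma_j\end{pmatrix}.
\]
The Volkov solutions have the spinors
\begin{equation}\label{volkov}
\mathsf u=\sqrt{m_*|z|}\begin{pmatrix}1\\ \Pi/z\end{pmatrix}\xi_h,\qquad
\bar{\mathsf u}=\sqrt{m_*|z|}\;\xi_h^\dagger\,(\Pi/z,\;1)\,\sigma_3,\qquad
\Pi=\hat p+\nu\hat n+\mu\sigma_3 ,
\end{equation}
and the phase factor $\exp(-i\int\Pi^2d\varphi/z)$. Here $\sigma_3\xi_h=h\xi_h$ with light-front helicity $h=\pm1$, and negative $z$ describes positrons. For $z>0$ the sum $\sum_h\mathsf u\bar{\mathsf u}$ is the numerator of the propagator on the mass shell.

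Consider a vertex $z_i\to z_o$ with a quantum of parameter $\mathbf w_\gamma$. Its polarization vector is $\epsilon=\epsilon_1e_1+\epsilon_2e_2+2(\mathbf w_\gamma\cdot\boldsymbol\epsilon)k/m_*$. The vector $\mathbf b=\mathbf p-z\mathbf w_\gamma$ is the same on both fermion legs. Multiplying the matrices gives
\begin{equation}\label{M}
\bar{\mathsf u}_o\slashed\epsilon\,\mathsf u_i=-m_*\sqrt{|z_oz_i|}\;\xi_o^\dagger M\xi_i,\qquad
M=t_o\hat P\hat\epsilon+t_i\hat\epsilon\hat P,\qquad \mathbf P=(\mathbf b+\nu\mathbf n,\ \mu).
\end{equation}
The phases combine into $\exp[i(t_o-t_i)\int\mathbf P^2d\varphi]$, where $\mathbf P^2=1+b^2+2\nu\,\mathbf b\cdot\mathbf n$.

The number of absorbed wave photons is therefore $n=(t_o-t_i)(1+b^2)$. The corresponding amplitude is $M$ with $\mathbf P$ replaced by its Fourier coefficient $\mathbf P_n$. Take the first axis along $\mathbf b$ and put $\mathbf n=-(\cos\psi,\sin\psi)$. For $n>0$, up to a common phase,
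\begin{equation}\label{Pn}
\mathbf P_n=\int_0^{2\pi}\frac{d\psi}{2\pi}\,\mathbf P\,e^{in\psi-iy\sin\psi}=(cJ_n,\,-i\nu J_n',\,\mu J_n),\qquad
c=\frac{b^2-1}{2b},\quad y=\frac{2n\nu b}{1+b^2}.
\end{equation}
The Bessel functions have argument $y$, and $\mathbf P_{-n}=\mathbf P_n^*$.

For a complex vector $\mathbf P$ we have $\hat P\hat P^\dagger=|\mathbf P|^2+\hat S$ with $\mathbf S=i\mathbf P\times\mathbf P^*$. We also use $\sum_\epsilon\hat\epsilon\hat V\hat\epsilon=-2V_3\sigma_3$ and $P_3^*\hat P\sigma_3+P_3\sigma_3\hat P^\dagger=2|P_3|^2+\hat S_\perp$. These identities give
\begin{equation}\label{MM}
\tfrac12\sum_\epsilon MM^\dagger=(t_o^2+t_i^2)|\mathbf P_\perp|^2+(t_o-t_i)^2|P_3|^2+(t_o^2-t_i^2)S_3\sigma_3+t_o(t_o-t_i)\hat S_\perp .
\end{equation}
For $M^\dagger M$ the last coefficient becomes $t_i(t_o-t_i)$. The vector (\ref{Pn}) yields four functions of $n$ and $b$:
\begin{equation}\label{fg}
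f\equiv|\mathbf P_\perp|^2=c^2J_n^2+\nu^2J_n'^2,\quad g\equiv|P_3|^2=\mu^2J_n^2,\quad S_3=-2\nu cJ_nJ_n',\quad S_\perp=2\mu\nu J_nJ_n' .
\end{equation}
The vector $\mathbf S_\perp$ points along $\mathbf b$, and $\mathbf S$ changes sign with $n$.

The creation vertex has $(t_o,t_i,n)=(t,-1/z_2,r)$. The absorption vertex has $(t_o,t_i,n)=(1/z_1,t,-r')$. Define
\[
\rho_2=\tfrac12zz_2\sum_\epsilon M_2M_2^\dagger,\qquad \rho_1=\tfrac12zz_1\sum_\epsilon M_1^\dagger M_1 .
\]
By (\ref{MM}), both matrices have the form $\rho_j=U_j+V_j\sigma_3+W_j\hat b_j/b_j$, where
\begin{equation}\label{UVW}
U_j=\frac{(z^2+z_j^2)f+a_j^2g}{zz_j},\qquad V_j=\frac{z_j^2-z^2}{zz_j}S_3,\qquad W_j=\frac{a_j}{z}S_\perp .
\end{equation}
The functions (\ref{fg}) are taken at $(r',b_1)$ for $j=1$ and at $(r,b_2)$ for $j=2$.

As a check, $2U_1/\mu^2$ and $U_2/2\mu^2$ are the unpolarized Compton and Breit-Wheeler functions of \cite{Ritus}, denoted by $K$ and $P$ in \cite{RSD2}. The spin terms are not small. For $r=1$, $b_2=0$ and $a_2\to\infty$ we have $V_2=U_2$, so the intermediate electron is completely polarized.

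We now turn to the pole. Radiation changes $\kappa$ by a complex amount $-i\gamma_h$, so the propagator denominator becomes
\begin{equation}\label{den}
\tilde q^2-m_*^2+im_*^2z\gamma_h .
\end{equation}
Let $u=z/z_o-1$ describe the emission of a quantum, so that $t_o=(1+u)t$. The two-body phase space is $du/[8\pi(1+u)^2]$, and the emission rate per unit phase is $\int d\Phi\,|\mathcal M|^2/2(kq)$. The term $\hat S_\perp$ averages to zero over the azimuth, so the rate is diagonal in $h$. Equation (\ref{MM}) gives
\begin{equation}\label{Gamma}
\Gamma_h=2\,\mathrm{Re}\,\gamma_h=\alpha\sum_{n\ge1}n\int_0^1\frac{dv}{(1+u)^3}\left[(2+2u+u^2)f+u^2g+h\,u(2+u)S_3\right],
\end{equation}
where $v=1/(1+b^2)$ and $u=nzv$. The argument of the width is the parameter $z$ of the intermediate electron.

The two helicity levels are also shifted differently \cite{BKMS,T}. We derive the splitting in the present notation. The second-order shift whose imaginary part reproduces (\ref{Gamma}) is
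\[
-i\gamma=\frac{\alpha}{4\pi^2}\sum_{n,\epsilon}\int_0^\infty\frac{u\,du}{(1+u)^3}\int d^2b\,\frac{M_n^\dagger M_n}{n-ut(1+b^2)+i0},
\]
apart from spin-independent contact terms and counterterms. In this expression the Fourier coefficients are taken off the mass shell. Writing the denominator as a Laplace integral, we have
\[
\sum_n\frac{(S_3)_n}{n-ut(1+b^2)+i0}=\int_0^\infty d\tau\left\langle[\mathbf P(\varphi)\times\mathbf P(\varphi+\tau)]_3\,
e^{-iut\int_\varphi^{\varphi+\tau}\mathbf P^2d\varphi'}\right\rangle_\varphi .
\]
Let $\bar{\mathbf n}$ be the mean of $\mathbf n$ over the interval, so that $|\bar{\mathbf n}|^2=\lambda^2$ with $\lambda=(2/\tau)\sin(\tau/2)$. The exponent equals $-iut\tau[|\mathbf b+\nu\bar{\mathbf n}|^2+1-\nu^2\lambda^2]$. The Gaussian integral over $\mathbf b$ supplies the factor $\pi/(iut\tau)$ and replaces the vector product by $\nu^2(\sin\tau-\tau\lambda^2)$. Thus
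\begin{equation}\label{Delta}
\gamma_+-\gamma_-=\frac{\alpha\nu^2}{\pi z}\int_0^\infty\frac{u(2+u)\,du}{(1+u)^3}\int_0^\infty d\tau\left(\frac{\sin\tau}{\tau}-\lambda^2\right)e^{-iu\tau(1-\nu^2\lambda^2)/z}.
\end{equation}
We denote the imaginary part of (\ref{Delta}) by $\Delta$ and put $\bar\Gamma=(\Gamma_++\Gamma_-)/2$. The shift common to both levels will cancel from the cross section.

It is useful to bound the width at all energies. Clearly $|S_3|\le f$. By Bessel's equation, the function $y^2J_n'^2-(n^2-y^2)J_n^2$ has the derivative $2yJ_n^2\ge0$, and it vanishes at $y=0$. Since $y\le n\nu$, it follows that $\nu^2J_n'^2\ge\mu^2J_n^2$, and so $g\le f$. The bracket in (\ref{Gamma}) is then at most $(2+4u+3u^2)f\le2(1+u)^3f$. The Cauchy-Schwarz inequality gives
\[
\Gamma_h\le\alpha I_1\le\alpha\sqrt{I_0I_2},\qquad I_p=2\sum_{n\ge1}n^p\int_0^1f\,dv .
\]
With $b=\tan(\vartheta/2)$, the function $f$ is Schott's angular distribution for circular motion at speed $\nu$. Its known total power (\cite{LL}, \S74) gives $I_2=\frac23\eta^2(1+\eta^2)$.

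To find $I_0$, put $x=y/n$. The vectors (\ref{Pn}) are the Fourier coefficients of $\mathbf P/(1-x\cos\psi)$ in the variable $\psi-x\sin\psi$. Since $\mathbf P^2=(1+b^2)(1-x\cos\psi)$, Parseval's identity gives $b^2+2\sum_{n\ge1}f=1+b^2-\mu^2/\sqrt{1-x^2}$. Hence $I_0\le\nu^2$, and
\begin{equation}\label{bound}
\Gamma_h\le\sqrt{2/3}\;\alpha\eta^2\qquad\text{for all }z,\ h,\ \eta .
\end{equation}

\section{Total Breit-Wheeler resonant cross-section}

Let $\delta^2$ lie strictly inside the window (\ref{window}). Near the pole the amplitude is a coherent sum over the intermediate helicity:
\begin{equation}
\mathcal M=4\pi\alpha m_*^2\,z\sqrt{z_1z_2}\sum_h\frac{(\xi_-^\dagger M_1\xi_h)(\xi_h^\dagger M_2\xi_+)}{D+im_*^2z\gamma_h},\qquad D=\tilde q^2-m_*^2 .
\end{equation}
In this formula $\xi_\mp$ denote the spinors of the final electron and positron. Integration across the resonance replaces a product of two denominators by
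\begin{equation}\label{nwa}
\frac1{(D+im_*^2z\gamma_h)(D-im_*^2z\gamma_{h'}^*)}\ \longrightarrow\ \frac{2\pi\,\delta(D)}{m_*^2z\,(\gamma_h+\gamma_{h'}^*)} .
\end{equation}

The flux factor is $4(k_1k_2)=2m_*^2\delta^2$, and the phase space is
\[
d\Phi=(2\pi)^{-2}\,d^4\tilde q\;\delta(\tilde p_+^2-m_*^2)\,\delta(\tilde p_-^2-m_*^2).
\]
By (\ref{lf}), $d^4\tilde q\,\delta(D)=\frac12m_*^2z^3\,d^2w\,dt$. We average over the polarizations of the quanta and sum over the final spins. Using (\ref{Q}), we find that all explicit powers of $z$ cancel:
\begin{equation}\label{pre}
\sigma_{rr'}=\frac{2\pi r_e^2\mu^2}{\delta^2a_1a_2}\int d^2w\,dt\;\delta(Q_1)\delta(Q_2)\sum_{h,h'}\frac{(\rho_2)_{hh'}(\rho_1)_{h'h}}{\gamma_h+\gamma_{h'}^*}.
\end{equation}

In spherical coordinates about the line of centers, the measure $d^2w\,dt\,\delta(Q_1)\delta(Q_2)$ equals $d\chi/4d$. The terms with $h\ne h'$ sum to $2W_1W_2\,\mathrm{Re}[e^{\pm i\phi}/(\bar\Gamma+i\Delta)]$, where the sign is opposite at $\chi$ and $-\chi$. The part proportional to $\sin\phi$ therefore cancels. We arrive at the total resonant cross section
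\begin{equation}\label{main}
\boxed{\ \sigma_{rr'}=\frac{2\pi r_e^2}{(1+\eta^2)\,\delta^2\sqrt{a_1a_2L}}\int_0^\pi \mathcal F\,d\chi,\qquad z=\frac1{t_0+t_1\cos\chi}\ }
\end{equation}
with
\begin{equation}\label{F}
\mathcal F=\sum_{h=\pm1}\frac{(U_1+hV_1)(U_2+hV_2)}{\Gamma_h}+2W_1W_2\cos\phi\;\frac{\bar\Gamma}{\bar\Gamma^2+\Delta^2}.
\end{equation}
Every quantity in (\ref{F}) is an explicit function of $z$, through (\ref{b}), (\ref{phi}), (\ref{UVW}), (\ref{Gamma}) and (\ref{Delta}). The energy spectrum follows from $d\chi=|dt|/\sqrt{t_1^2-(t-t_0)^2}$ and has a peak at each end. For polarized quanta, (\ref{pre}) holds with the average over $\epsilon$ omitted in $\rho_j$.

The last term of (\ref{F}) describes coherence between the two helicities. Transverse spin terms of this kind disappear for a circular wave when the transverse momenta are integrated freely \cite{T}. They survive here because absorption of $k_1$ selects the transverse momentum.

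At fixed $a_1,a_2,\delta,\eta$, the cross section (\ref{main}) does not depend on $\omega_{BW}$. This is required by Lorentz invariance, since a boost changes $\omega_{BW}$ but not these four numbers. The factor $\omega_{BW}^{-2}$ in equation (28) of \cite{RSD2} thus has no counterpart in the total cross section.

Let us show that different resonances can be added. Only equal $N$ can interfere. In the rest frame of $K=k_1+k_2+Nk$ the final states form a sphere. Each denominator $D$ is an affine function of $\tilde p_+$, so each resonance is a circle on this sphere. Two different circles have at most two common points. Neighborhoods of these points of size $\varepsilon$ contribute $O(\varepsilon/\Gamma)$ to the interference, and the rest contributes $O(\ln\Gamma^{-1})$. Only coinciding circles can therefore interfere at order $1/\Gamma$.

For $\delta>0$ the vectors $k,k_1,k_2$ are linearly independent. Modulo $K$, the normal to the plane of a circle is $k_2+rk$ in Channels A and B, and $k_2-r'k$ in the primed channels. Coincidence is thus possible only for A and B, or for A$'$ and B$'$, with the same $(r,r')$. For the first pair,
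\begin{equation}
D_A+D_B=-2(k_2+rk)\cdot(k_1-r'k)=-m_*^2\,(\delta^2+ra_1-r'a_2).
\end{equation}
At $\delta^2=r'a_2-ra_1$ the two channels are resonant for the same final states, so they cannot be distinguished kinematically. However, $D_B=-D_A$ there. Each interference term then contains
\[
\int_{-\infty}^{\infty}\frac{dD}{(D+im_*^2z_A\gamma_A)(-D-im_*^2z_B\gamma_B^*)}=0 ,
\]
because both poles lie in the lower half-plane. The primed pair behaves in the same way. Hence all four channels add at leading order for every $\delta>0$.

For $\delta=0$ each $D$ depends only on $z_+$. In Channel A,
\[
\frac{D}{m_*^2}=r(a_2-z_+)-\frac{Na_2(a_1+a_2-z_+)}{a_1+a_2},\qquad
\frac{1}{m_*^2}\frac{dD}{dz_+}=-\frac{ra_1+r'a_2}{a_1+a_2}.
\]
The slope is negative in A and A$'$ and positive in B and B$'$. Opposite slopes again give zero interference. The remaining possibility is that a line $(r,r')$ of A coincides with a line $(s,s')$ of A$'$, and likewise for B and B$'$. By (\ref{line}), this requires $(\omega_2/\omega_1)^2=rs'/(r's)$. We exclude these special ratios. For a given $N$, none occurs when $(\omega_2/\omega_1)^2\ge N+1$.

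We can now find the true cross section in the regime $\omega_2\gg\omega_{BW}$, $\omega_1\ll\omega_C$ of \cite{RSD2}. Take $r'=1$, $a_2\to\infty$ and then $a_1\ll1$. The window (\ref{window}) becomes
\[
\delta^2=a_2\left(1+\zeta r\sqrt{a_1}\right),\qquad |\zeta|<1 ,
\]
and $t=\frac r2(1+\sqrt{1-\zeta^2}\cos\chi)$. For fixed $\zeta\ne0$ we have $b_1\gg1$, so $\rho_1\to\nu^2$. In addition, $\rho_2\to a_2t(f+g+\hat S)$ and $L\to4a_2$, the latter after retaining the larger of the two terms in (\ref{L}). Therefore
\begin{equation}\label{soft}
\sigma_{r1}\approx\frac{\pi r_e^2\,\eta^2}{(1+\eta^2)^2\,a_2\sqrt{a_1}}\int_0^\pi d\chi\;t\sum_h\frac{f+g+hS_3}{\Gamma_h},\qquad n=r,\quad b^2=rz-1 .
\end{equation}
For $\eta\sim1$ this is of order $r_e^2/(\alpha a_2\sqrt{a_1})$. The vacuum cross section at the same $(k_1k_2)$ is of order $r_e^2\ln a_2/a_2$. The enhancement is thus large, but it occurs at $\delta^2\approx4\varepsilon_{2BW}\gg1$. The narrow-width limit requires $\sqrt{a_1}\gg\Gamma$ here, since the width displaces $R_1$ by about $\Gamma/\sqrt{a_1}$.

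For the lines (\ref{E}), $\mathcal F$ is constant on the circle and $\phi=0$. No integration over final states remains:
\begin{equation}\label{linecs}
\sigma_{rr'}=\frac{2\pi^2r_e^2}{1+\eta^2}\,\frac{\mathcal F}{N\,a_1a_2\,\delta^2}\qquad(\delta^2\ll a_1a_2),
\end{equation}
with $z$ and $b$ from (\ref{line}). The factor $\delta^{-2}$ comes from the flux. The number of events per unit volume and time is $n_1n_2m_*^2\delta^2\sigma_{rr'}/(2\omega_1\omega_2)$, where $n_j$ are the densities of the quanta. It stays finite for exactly parallel beams.

Since $\rho_2\propto a_2$ at large $a_2$, the line cross sections do not decrease as $\omega_2\to\infty$ at fixed $\delta$. The same holds in Channel B$'$. In this limit only one term of the hard vertex (\ref{M}) remains, with $\hat\epsilon$ next to the spinor of the fast particle. For a circularly polarized quantum $k_2$ the matrix $\hat\epsilon$ has rank one, so the fast positron has a definite helicity.

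Let us give two examples with $\eta=1$, $(r,r')=(2,1)$ and $a_2\to\infty$. Both have $b=1$, so $V_j=0$ and $W_1W_2>0$. Equations (\ref{bound}) and (\ref{F}) then give $\mathcal F\ge\sqrt6\,U_1U_2/\alpha$. The power series of the Bessel functions give
\[
J_1(2^{-1/2})=0.3319,\quad J_1'(2^{-1/2})=0.4095,\quad J_2(2^{1/2})=0.2109,\quad J_2'(2^{1/2})=0.2463 .
\]
Hence $(f,g)=(0.0838,\,0.0551)$ for $n=1$ and $(f,g)=(0.0303,\,0.0222)$ for $n=2$.

In Channel A with $\omega_1=\omega_C$ we have $z=1$. The absorption vertex gives $(5f+g)/2=0.237$, and the creation vertex gives $a_2(f+g)=0.0526\,a_2$. From (\ref{linecs}),
\begin{equation}
E_+\approx\omega_2-\omega_1,\qquad \sigma_{21}>41\,r_e^2/\delta^2 .
\end{equation}
In Channel B$'$ with $\omega_1=\omega_{BW}$ we have $z=2$. The creation vertex gives $2f+4g=0.1496$, and the absorption vertex gives $a_2(f+g)/2=0.0695\,a_2$. Then
\begin{equation}
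E_+\approx\omega_2+\omega_1/2,\qquad \sigma_{21}>8.5\,r_e^2/\delta^2 .
\end{equation}
At $\delta^2=10^{-2}$, which is far below the vacuum threshold, these total cross sections exceed $4\cdot10^3\,r_e^2$ and $8\cdot10^2\,r_e^2$.

For the X-ray wave of \cite{RSD2} with $\omega=1$\,keV and $\theta=\pi$, we have $\omega_C=130.5$\,MeV. At $\omega_2=100$\,GeV and $\delta^2=10^{-2}$, equation (\ref{spread}) gives $\Delta E_+\approx1.9$\,MeV in both examples, or $2\cdot10^{-5}$ of the positron energy. By (\ref{bound}) and the slope of $D$, the Breit-Wigner width of each helicity component is below $0.8$\,MeV. The second line lies about $260$\,MeV above $\omega_2$.

\section*{Conclusion}

We have solved the kinematics of the resonant BWP in a circularly polarized wave exactly and found its cross section to leading order in the width. The results are as follows.
\begin{enumerate}
\item The resonance $(r,r')$ exists exactly in the angular window (\ref{window}), and its energies fill the interval (\ref{circle}). The peaks tabulated in \cite{RSD2} lie outside this window.
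\item The total resonant cross section is given by (\ref{main}) and (\ref{F}) for arbitrary energies, angles and intensity. It includes the spin coherence, both widths and the level splitting. For non-parallel quanta the four channels add, even where two of them resonate for the same final states.
\item In the regime $\omega_2\gg\omega_{BW}$, $\omega_1\ll\omega_C$, the resonances with $r'=1$ lie at $\delta^2\approx4\omega_2/\omega_{BW}$ and have the cross section (\ref{soft}).
\item Parallel quanta produce the lines (\ref{E}), with the cross section (\ref{linecs}). Their energies do not depend on the frequency or intensity of the wave. In Channel B$'$ they exceed the energies of both quanta.
\end{enumerate}

These results describe the pair at the moment of its formation by monochromatic quanta, in a wave of equal amplitude at the two vertices. An experiment would also have to account for the energy spread of the quanta, the pulse envelope and later radiation by the pair. Since the resonant process is a cascade, (\ref{main}) counts events in which both quanta are absorbed. It should not be read as an addition to the first-order pair yield.

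\begin{thebibliography}{99}
\bibitem{BW} G. Breit, J.A. Wheeler, Phys. Rev. 46, 1087 (1934).
\bibitem{Ritus} V.I. Ritus, J. Sov. Laser Res. 6, 497 (1985).
\bibitem{Rev} A. Fedotov et al., Phys. Rep. 1010, 1 (2023).
\bibitem{Oleinik} V.P. Oleinik, Sov. Phys. JETP 25, 697 (1967).
\bibitem{Hartin} A. Hartin, Second order QED processes in an intense electromagnetic field, arXiv:1701.02906.
\bibitem{TMF} V.D. Serov, S.P. Roshchupkin, V.V. Dubov, Teor. Mat. Fiz. 216, 577 (2023).
\bibitem{RSD1} S.P. Roshchupkin, V.D. Serov, V.V. Dubov, arXiv:2307.00913.
\bibitem{RSD2} S.P. Roshchupkin, V.D. Serov, V.V. Dubov, The generation of high-energy electron-positron pairs during the Breit-Wheeler resonant process in a strong field of an X-ray electromagnetic wave, arXiv:2308.02520.
\bibitem{Shakhov} M.V. Shakhov, S.P. Roshchupkin, V.V. Dubov, arXiv:2612.24330.
\bibitem{IKS} D.Yu. Ivanov, G.L. Kotkin, V.G. Serbo, Eur. Phys. J. C 36, 127 (2004); 40, 27 (2005).
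\bibitem{IKM} A. Ilderton, B. King, A.J. MacLeod, Absorption cross section in an intense plane wave background, arXiv:1907.12835.
\bibitem{BKMS} V.N. Baier, V.M. Katkov, A.I. Milstein, V.M. Strakhovenko, Sov. Phys. JETP 42, 400 (1975); W. Becker, H. Mitter, J. Phys. A 9, 2171 (1976).
\bibitem{DT} V. Dinu, G. Torgrimsson, Phys. Rev. D 102, 016018 (2020).
\bibitem{T} G. Torgrimsson, Loops and polarization in strong-field QED, arXiv:2012.12701.
\bibitem{He} Y. He, T.G. Blackburn, T. Toncian, A. Arefiev, arXiv:2010.14583.
\bibitem{KK} J.Z. Kami\'nski, K. Krajewska, Trident pair creation by a train of laser pulses, arXiv:2211.04716.
\bibitem{BKS} J.D. Bjorken, J.B. Kogut, D.E. Soper, Phys. Rev. D 3, 1382 (1971).
\bibitem{LL} L.D. Landau, E.M. Lifshitz, The Classical Theory of Fields, 4th ed. (Pergamon, 1975).
\end{thebibliography}

\end{document}
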